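# Exact Bose-glass fixed point of a one-dimensional disordered Bose fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the functional renormalization group of a one-dimensional disordered Bose fluid without truncating the effective action. The model is defined on a space-time lattice and regulated by a mass $k$. For every Luttinger parameter $K$ and every disorder strength, the renormalized disorder correlator is a cuspy parabola of known amplitude, convolved with a probability density that describes the quantum boundary layer. This layer closes as $k\to0$ if and only if the local response becomes quantized. We prove that it does so, for any disorder strength, when $K$ is small but nonzero. The statics of the fixed point is then explicit: shocks form a renewal process with length distribution $k^2\ell e^{-k\ell}$. In the same regime the running Luttinger parameter is at most $e^{-c/k}$, so that the exponents $\theta$ and $z$ are infinite.

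*Introduction.* Interacting bosons in a random potential can lose their superfluidity and form a compressible insulator, the Bose glass [1,2]. In one dimension, bosonization maps the fluid onto a pinned elastic line whose quantum fluctuations are set by the Luttinger parameter $K$. Perturbation theory places the weak-disorder transition at $K=3/2$ [1], but it cannot describe the insulator, where disorder is strong on large scales.

For classical pinned systems this regime is the domain of the functional renormalization group (FRG) [3,4]. The renormalized disorder correlator develops a cusp because the ground state responds to a force by jumps, or shocks [5,6]. For periodic disorder the fixed-point correlator is a parabola, as found in expansions about four dimensions [7] and in numerical ground states [8].

Dupuis [9] and Dupuis and Daviet [10] extended this picture to the Bose glass by truncating the effective action at the two-replica level. They found a parabolic fixed point, rounded at scale $k$ in a quantum boundary layer, and a running Luttinger parameter $K_k\sim k^\theta$. The exponent $\theta=z-1$ depends strongly on the regulator and was tuned to $1/2$. More recently, Grison and Dupuis [11] compared two richer truncations. One retains the power law, while the other becomes singular at a nonzero $k$. None of these truncations is controlled by a small parameter.

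Here we remove the truncation. We combine the statistical tilt symmetry (STS) [12] with the FKG correlation inequalities [13] and the ordering of points on a line. This gives the amplitude of the fixed point and the full statistics of its shocks. At small nonzero $K$ we also prove that the fixed point is reached and that $K_k$ vanishes faster than any power of $k$. All proofs are in the Supplemental Material.

*FRG approach.* We put the action of Ref. [9] on a unit lattice in space and imaginary time, set the sound velocity to one, and measure the density phase $\varphi$ in units of $\pi$:

$$
S=\frac1T\sum_{j,\tau}\Big\{\tfrac12(\nabla_x\varphi)^2+\tfrac12(\nabla_\tau\varphi)^2+\tfrac{k^2}{2}(\varphi_{j\tau}-w_j)^2-\lambda_j\cos2\pi(\varphi_{j\tau}-\alpha_j)\Big\}.\tag{1}
$$

Here $T=K/\pi$ is the temperature of the equivalent classical model. The physical temperature is zero: the time period $\beta$ is sent to infinity first. The chain has $L\ge k^{-4}$ sites and free ends. Our bounds are uniform in $L$, so $L\to\infty$ may be taken before $k\to0$.

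The amplitudes $\xi_j=\lambda_je^{2\pi i\alpha_j}$ are independent centered complex Gaussians, with variance $\sigma^2$ per real component. The bare dimensionless disorder of Ref. [9] is $\delta_{1,\Lambda}=4\pi^2\sigma^2$. An overline denotes the disorder average.

The third term of (1) is a mass regulator together with a static source. Unless stated otherwise its center is uniform, $w_j=w$. Let $W(w)=\lim(T/\beta)\ln Z$ and $\phi_j(w)=\langle\varphi_{j\tau}\rangle$. The two-replica potential $V_k$ of the exact effective action is the second cumulant of the free energy [4,10,14]. The dimensionless correlator $\delta_k=-K^2V_k''/k^3$ is therefore

$$
\delta_k(\pi w)=\frac{1}{k^3L}\,\overline{W'(0)W'(w)}.\tag{2}
$$

As in Ref. [9], the running velocity $v_k=K_k/K$ is defined by the zero-momentum connected propagator, which is proportional to $(k^2+\omega^2/v_k^2+\cdots)^{-1}$. Writing $\langle\,\cdot\,;\cdot\,\rangle$ for a covariance, this means

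$$
\frac{K^2}{K_k^2}=\frac{k^4}{2TL}\sum_{i,j,\tau}\tau^2\,\overline{\langle\varphi_{i0};\varphi_{j\tau}\rangle}.\tag{3}
$$

*Bose-glass phase.* Define the $\pi$-periodic function

$$
\delta^*(u)=\frac{3}{2\pi^2}\Big[\Big(u-\frac\pi2\Big)^2-\frac{\pi^2}{12}\Big],\qquad u\in[0,\pi].\tag{4}
$$

**Result 1.** *For all $K>0$, $\sigma$ and $k\le1$ there is a probability density $p_k$ on the circle $\mathbb R/\mathbb Z$ such that*

$$
\delta_k(u)=\frac{c_k}{3k^3}\int_0^1dw\,p_k(w)\,\delta^*(u-\pi w).\tag{5}
$$

*The constant $c_k=3k^3[1+O(k)]$ does not depend on $K$ or $\sigma$.*

The parabola is thus the extreme form that the correlator can take. In particular $\delta_k(0)\le\frac14+O(k)$ in every phase. All dependence on $K$ and $\sigma$ lies in $p_k$, which is the exact profile of the boundary layer. We measure its width by $\gamma_k=\int_0^1\|w\|p_k(w)\,dw$, where $\|w\|$ is the distance to the nearest integer.

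The width is controlled by a local quantity. When $w$ advances by one period, each $\phi_j$ increases monotonically by exactly one. For an arc $I$ of the circle, let $d_j(I)$ be the increase of $\phi_j$ across $I$, and set

$$
\eta_k=\frac1L\sum_j\overline{d_j(1-d_j)},\qquad d_j=d_j([0,\tfrac12]).\tag{6}
$$

The condition $\eta_k\to0$ says that a typical site moves by a full period or not at all.

**Result 2.** *For all $K$ and $\sigma$, $\gamma_k\le C\eta_k\ln(e/\eta_k)$. As $k\to0$, $\delta_k\to\delta^*$ uniformly if and only if $\eta_k\to0$. In that case, on the scale $x=kj$, the fields $d_j(I)$ converge jointly in law to the following process. The line is cut into intervals by a stationary renewal process whose lengths, in lattice units, have density*

$$
P(\ell)=k^2\ell\,e^{-k\ell}.\tag{7}
$$

*Each interval has an independent threshold, uniform on the circle, and moves rigidly by one period when $w$ crosses it.*

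Convergence is meant after smearing with continuous test functions of compact support, about an origin chosen uniformly in the chain.

**Result 3.** *There is an absolute constant $c_0>0$ such that $\eta_k\to0$ whenever $0<K<K_0=c_0\min(1,\sigma^2)$. The flow then converges to the fixed point (4), (7).*

This region borders the whole line $K=0$, $\sigma>0$ of the flow diagram, and the fixed point is the same throughout it. The mechanism is that short, strongly pinned segments occur by chance. They slow down phase slips so much that, at scale $k$, the field on them is frozen at an integer.

The fixed point differs quantitatively from the truncated one. For a mass regulator, the threshold function of Ref. [9] is $\bar l_2=4\int_0^\infty dq\,(1+q^2)^{-3}=3\pi/4$. This gives a prefactor $1/(2\pi\bar l_2)=2/(3\pi^2)$ in (4). The exact prefactor is larger by $9/4$.

The fixed-point disorder is also not Gaussian. In the limit process, consider the total length that moves when $w$ advances by $a\in[0,1]$. Per unit length, its variance is $3a(1-a)/k$, which reproduces (4). Its third cumulant is $12a(1-a)(1-2a)/k^2$, and has no counterpart in a two-replica truncation. The intervals in (7) are the trees of a random spanning forest. This is reminiscent of the relation between depinning and loop-erased random walks [15].

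**Result 4.** *For $0<K<K_0$ there is $c=c(K,\sigma)>0$ such that, for all sufficiently small $k$,*

$$
K_k\le e^{-c/k},\qquad -\delta_k''(0)\ge e^{c/k}.\tag{8}
$$

With a mass regulator, $\theta$ and $z$ are therefore infinite. The value $\theta=1/2$ was obtained with a frequency-dependent regulator, to which (8) does not apply. Equation (8) shows that this value cannot be a regulator-independent property of the phase. The exponential form is what one expects if tunneling across a shock of length $1/k$ proceeds by moving a soliton [16]. Activated scaling has also been obtained from a truncated FRG for the quantum random-field Ising model [17].

*Conclusion.* We have determined the static Bose-glass fixed point exactly and proved that it attracts the flow at small nonzero $K$, for any disorder strength. Results 1 and 2 hold for all $K$. They reduce the question of universality in the rest of the insulating phase to the single condition $\eta_k\to0$, which we have not proved up to the transition. We have also not decided whether $K_k$ vanishes identically below some $k_c>0$, which would resemble the singularity of Ref. [11]. We make no claim about the conductivity at $k=0$.

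# Supplemental Material

The constants $c,C>0$ never depend on $k$ or $L$. They are absolute, except in Secs. III C and III D, where they may depend on $K$ and $\sigma$.

## I. Exact identities

Let $U$ be the sum of the three static terms of (1) over one time slice, and let $\mathcal K$ be convolution with $e^{-|\varphi|^2/2T}$. The transfer operator $\mathcal T=\mathcal K^{1/2}e^{-U/T}\mathcal K^{1/2}$ is positive, trace class and positivity improving. Its top eigenvalue $e^{W/T}$ is therefore simple, and $W$ is smooth in the phases $\alpha_j$ and centers $w_j$. We have

$$
\frac{\partial W}{\partial w_j}=k^2(\phi_j-w_j),\qquad \frac{\partial\phi_i}{\partial w_j}=k^2G_{ij},\qquad G_{ij}=\frac1T\sum_\tau\langle\varphi_{i0};\varphi_{j\tau}\rangle .
$$

Adding one to all centers leaves $W$ unchanged and translates the field by one.

**Positivity.** The couplings in (1) are ferromagnetic. By the FKG inequalities [13], increasing functions of $\varphi$ are positively correlated, and the law of $\varphi$ increases stochastically with each $w_j$. We use three consequences.

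- The positive semidefinite matrix $G$ has nonnegative entries.
- $W$ is supermodular in the centers: $W(x)+W(y)\le W(x\wedge y)+W(x\vee y)$, where $\wedge,\vee$ are the componentwise minimum and maximum.
- Let $f$ be $a$-Lipschitz in each of the variables in a set $B$, and independent of the others. Its covariance with an increasing function is at most that of $a\sum_B\varphi$, because the difference of the two is increasing.

**Tilt symmetry.** Let $A=-\nabla^2+k^2$ with free ends, and $g=A^{-1}$. Since $A$ is tridiagonal, $g_{ij}=f_{\min(i,j)}\tilde f_{\max(i,j)}$, with $f$ increasing and $\tilde f$ decreasing. With $k=2\sinh(\kappa/2)$,

$$
k^2\sum_jg_{ij}=1,\qquad g_{ij}\le Ck^{-1}e^{-\kappa|i-j|},
$$

and $g_{ij}=e^{-\kappa|i-j|}/(2\sinh\kappa)$ in the bulk.

Put $J_j=k^2w_j$. The time-independent shift $\varphi\to\varphi+gJ$ gives

$$
W=F(\alpha-gJ)+\tfrac12J\cdot gJ-\tfrac12k^2\sum_jw_j^2.\tag{S1}
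$$

At fixed $\lambda$, $F$ is a smooth function on the torus of phases, and $\alpha$ is uniform on that torus. We average over $\alpha$ first and over $\lambda$ last. In terms of the commuting derivatives $D_i=-\sum_jg_{ij}\,\partial/\partial\alpha_j$,

$$
G_{il}=g_{il}+D_iD_lF,\qquad\text{so that}\qquad\overline{G}=g .
$$

Two further identities follow by integration by parts on the torus. First,

$$
\overline{G_{il}(0)G_{jm}(w)}-g_{il}g_{jm}=\overline{F(\alpha)\,D_iD_lD_jD_mF(\alpha-w)}\tag{S2}
$$

is symmetric in all four indices. Second, for any uniform centers $w^{(1)},\dots,w^{(r)}$,

$$
\overline{\det\big[G_{i_al_b}(w^{(a)})\big]_{a,b=1}^r}=\det\big[g_{i_al_b}\big]_{a,b=1}^r.\tag{S3}
$$

To prove (S3), write each row as a constant plus the gradient of a periodic function, and expand. The cofactors of a row in a matrix of gradients are divergence free [18]. Every term containing a periodic row therefore integrates to zero.

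**Ordering.** Let $x_1\le x_2\le x_3\le x_4$ be the sorted values of $i,l,j,m$, and define

$$
Q_w(i,l,j,m)=\overline{G_{x_1x_4}(0)\,G_{x_2x_3}(w)}\ \ge0 .
$$

The symmetry of (S2) gives

$$
\overline{G_{il}(0)G_{jm}(w)}=g_{il}g_{jm}-g_{x_1x_4}g_{x_2x_3}+Q_w(i,l,j,m).\tag{S4}
$$

If the intervals spanned by $\{i,l\}$ and $\{j,m\}$ intersect, the first two terms cancel, since both equal $f_{x_1}f_{x_2}\tilde f_{x_3}\tilde f_{x_4}$.

## II. Disorder correlator and shocks

### A. Proof of Result 1

For uniform $w$, Eq. (S1) reads $W=F(\alpha-w)$, and $W''=k^4\sum_{i,l}(G_{il}-g_{il})$. Let $\Delta(w)=k^3\delta_k(\pi w)$. By (S4),

$$
\Delta''(w)=-\frac1L\overline{W''(0)W''(w)}=c_k\,[1-p_k(w)],\tag{S5}
$$

where

$$
c_k=\frac{k^8}{L}\sum_{i,l,j,m}g_{x_1x_4}g_{x_2x_3},\qquad p_k(w)=\frac{k^8}{Lc_k}\sum_{i,l,j,m}Q_w\ \ge0 .
$$

Periodicity of $\Delta'$ gives $\int_0^1p_k=1$. Periodicity of $W$ gives $\int_0^1\Delta=0$.

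The periodic function $B(w)=\frac12[(w-\frac12)^2-\frac1{12}]$ has zero mean, and $B''$ is one minus a Dirac comb. Hence $\Delta=c_k\,B*p_k$. This is (5), because $\delta^*(\pi w)=3B(w)$.

It remains to evaluate $c_k$. There are $24$ orderings of four points. In terms of the three gaps between them,

$$
c_k=[1+O(k)]\,\frac{24\,k^8}{4k^2}\int_{\mathbb R_+^3}d^3r\,e^{-k(r_1+2r_2+r_3)}=3k^3[1+O(k)].\qquad\square
$$

From the explicit form of $\delta^*$, the convolution in (5) differs from $\delta^*$ by at most $\frac32\gamma_k$ everywhere, and by at least $\frac34\gamma_k$ at $u=0$. Thus $\delta_k\to\delta^*$ uniformly if and only if $\gamma_k\to0$.

### B. Width of the boundary layer

For an arc $I$, let $\Pi_I=k^2\int_IG(w)\,dw$. This matrix is positive semidefinite with nonnegative entries. Its row sums are $d_j(I)\le1$, and its mean is $|I|k^2g$.

Set $Q_{II'}=k^4\int_Idw\int_{I'}dw'\,Q_{w'-w}$. For arcs with disjoint interiors,

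$$
\frac{k^4}{Lc_k}\sum_{i,l,j,m}Q_{II'}=\int_Idw\int_{I'}dw'\,p_k(w'-w)\le\gamma_k,\tag{S6}
$$

with equality for $I=[0,\frac12]$ and $I'=[\frac12,1]$. Take these two arcs.

Positive semidefiniteness gives $2\Pi_{I'}(x_2,x_3)\le\Pi_{I'}(x_2,x_2)+\Pi_{I'}(x_3,x_3)$. For $x\le y\le z$, the cancellation in (S4) gives

$$
\overline{\Pi_I(x,z)\Pi_{I'}(y,y)}=\overline{\Pi_I(x,y)\Pi_{I'}(y,z)}\equiv Y(x,y,z).
$$

Summing over the remaining free point, we obtain

$$
\sum_{i,l,j,m}Q_{II'}\le12\sum_{x\le y\le z}(z-x+2)\,Y(x,y,z).
$$

At fixed $y$, the sum of $Y$ over $x$ and $z$ is at most $\eta(y)=\overline{d_y(1-d_y)}$. The part with $y-x\ge r$ is also at most $k^2\sum_{x\le y-r}g_{xy}\le Ce^{-\kappa r}$, and likewise for $z-y\ge r$. The contribution of $y$ is therefore at most

$$
C\sum_{r\ge0}\min\{\eta(y),Ce^{-\kappa r}\}\le Ck^{-1}\eta(y)\ln[e/\eta(y)].
$$

Concavity and (S6) now give $\gamma_k\le C\eta_k\ln(e/\eta_k)$.

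We also need the continuity estimate

$$
\overline{|d_i(I)-d_j(I)|}\le C\,(k|i-j|)^{1/3}.\tag{S7}
$$

To prove it, let $\mathbf v=\mathbf e_i-\mathbf e_j$, so that $d_i(I)-d_j(I)=\mathbf v\cdot\Pi_I\mathbf 1$. Let $X$ be the set of sites within distance $r$ of $[i,j]$. We have $\mathbf v\cdot g\mathbf v\le|i-j|$ and $\mathbf 1_X\cdot g\mathbf 1_X\le|X|/k^2$. By Cauchy–Schwarz, the mean contribution of $X$ is at most $k\sqrt{|i-j|\,|X|}$. The other sites contribute at most $Ce^{-\kappa r}$. For $k|i-j|\le\frac12$, the choice $\kappa r=\ln(1/k|i-j|)$ gives (S7). Otherwise (S7) is trivial.

### C. Shock statistics

Fix a partition of the circle into arcs. Take sites $i_1<\dots<i_r$ and arcs $I_1,\dots,I_r$ of the partition, with $I_a\ne I_{a+1}$. Write

$$
\prod_ad_{i_a}(I_a)=\sum_{l_1,\dots,l_r}\prod_a\Pi_{I_a}(i_a,l_a).
$$

Any tuple that is not strictly increasing has some $l_a\ge l_{a+1}$. The intervals spanned by $\{i_a,l_a\}$ and $\{i_{a+1},l_{a+1}\}$ then intersect. By (S4) and the bound on row sums, such tuples have total mean at most

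$$
E=\sum_a\sum_{l,m}Q_{I_aI_{a+1}}(i_a,i_{a+1},l,m).
$$

Now integrate (S3) over the arcs and sum over $l_1<\dots<l_r$. The identity permutation produces the increasing tuples. The other permutations produce distinct tuples that are not increasing. Hence

$$
\Big|\,\overline{\prod_ad_{i_a}(I_a)}-P_r\prod_a|I_a|\,\Big|\le2E,\qquad P_r=\sum_{l_1<\dots<l_r}\det[k^2g_{i_al_b}].\tag{S8}
$$

By (S6), the average of $E$ over positions in a bounded range of $x=kj$ is $O(\gamma_k)$.

To identify $P_r$, consider rooted spanning forests of the chain, with weight $k^2$ per root. The all-minors matrix-tree theorem [19] states that

$$
\det[k^2g_{i_al_b}]=\sum_{\varpi}\operatorname{sgn}(\varpi)\,\mathrm{Prob}\big(i_a\text{ has root }l_{\varpi(a)}\text{ for all }a\big),
$$

where $\varpi$ runs over permutations. On a line the trees are intervals, so only the identity contributes. Thus $P_r$ is the probability that the $r$ sites lie in distinct intervals.

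An interval of length $\ell$ has weight $k^2\ell$, and $\sum_{\ell\ge1}k^2\ell e^{-\kappa\ell}=1$. The intervals therefore form a renewal process with law $k^2\ell e^{-\kappa\ell}$, conditioned to end at $L$. In the bulk it converges to (7). Give each interval an independent uniform threshold. Then $P_r\prod_a|I_a|$ is the probability that the threshold at $i_a$ lies in $I_a$ for every $a$.

These moments determine all others at distinct sites. If $a$ is the first index with $I_a=I_{a+1}$, substitute

$$
d_{i_{a+1}}(I_a)=1-\sum_{I\ne I_a}d_{i_{a+1}}(I).
$$

Each resulting term has fewer sites, or its first repetition occurs later, so the recursion terminates. The same recursion holds for the renewal process. Coincident sites have vanishing weight after smearing. If $\gamma_k\to0$, all joint moments of the bounded smeared fields therefore converge, and so does their law.

Finally, take $r=2$, $I_1=[0,\frac12]$ and $I_2=[\frac12,1]$ in (S8), and average over $0<i_2-i_1\le s/k$. In the bulk $P_2\le Cs$. Together with (S7), this gives $\eta_k\le C(s^{1/3}+\gamma_k/s)+o(1)$ for every fixed $s\in(0,1)$. Hence $\gamma_k\to0$ implies $\eta_k\to0$, which completes the proof of Result 2. $\square$

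## III. Bose-glass phase

### A. Local chemical potential

**Lemma 1.** *Fix a window of $\ell\ge2$ consecutive sites. There is a function $\mu_0$ of the disorder with the following properties.*

*(i) For every $w\in[0,1]$ and every integer vector $s$ that is constant on each side of the window,*

$$
W(w+s)-W(w)\le\mu\sum_j|s_{j+1}-s_j|,\qquad\mu=\mu_0+Ck\ell .\tag{S9}
$$

*(ii) As $k\to0$, $\mu_0\le\frac1{32}$ with probability tending to one. Changing the disorder by $\delta\xi$ changes $\mu_0$ by at most $Ck\sum_j|\delta\xi_j|$.*

*Proof.* Choose a bond $(b,b+1)$ in the window. Let $H(x,y)$ be the value of $W$ with centers $x$ on the sites $j\le b$ and $y$ on the sites $j>b$. The derivative $H_y$ increases with $x$, and

$$
H_y(x,y+1)=H_y(x-1,y)\le H_y(x,y).
$$

It follows that $h(\nu)=H(0,\nu)$ is concave on the integers. For $w\in[0,1]$ and any integer $\nu\ge1$, it also follows that

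$$
H(w,w+1)-H(w,w)\le\int_0^1H_y(1,y)\,dy=h(0)-h(-1)\le\frac{h(0)-h(-\nu)}{\nu}.
$$

The mirror argument bounds $H(w+1,w)-H(w,w)$ by $[h(0)-h(\nu)]/\nu$. Define

$$
\mu_0=\max_\pm\,[h(0)-h(\pm\nu)]/\nu\ \ge0,\qquad\nu=\lfloor c_1/k\rfloor,
$$

where $c_1$ is a small absolute constant.

We first prove (ii). By (S1), the mean of $h(0)-h(\pm\nu)$ is $\frac12\nu^2k^4\sum_{i\le b<l}g_{il}\le Ck\nu^2$.

The gradient of $W$ with respect to $\xi_j$ is $\langle e^{2\pi i\varphi_j}\rangle$. When the right-hand centers are raised by $\nu$, stochastic ordering bounds the change in this gradient by $2\pi$ times the increase of $\phi_j$ for $j\le b$. For $j>b$ the bound is $2\pi$ times the difference between $\nu$ and that increase. Both bounds have mean at most $C\nu e^{-\kappa|j-b|}$, and the change never exceeds $2$. The same holds for $-\nu$.

The Gaussian Poincaré inequality, $\operatorname{Var}f\le\sigma^2\,\overline{|\nabla f|^2}$, then gives

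$$
\operatorname{Var}[h(0)-h(\pm\nu)]\le C\sigma^2k^{-1}\ln(e/k)=o(\nu^2).
$$

For small $c_1$, Chebyshev's inequality proves the first claim in (ii). The second follows from $|\langle e^{2\pi i\varphi_j}\rangle|\le1$.

To prove (i), we need a bound on $\phi_j-w$. Shifting $\varphi$ by $\pm\mathbf 1_X$ at all times, with $X$ an interval, leaves the cosine unchanged. Jensen's inequality gives

$$
|\mathbf 1_X\cdot A(\phi-w)|\le\tfrac12\mathbf 1_X\cdot A\mathbf 1_X\le1+\tfrac12k^2|X| .
$$

The level sets of $l\mapsto g_{jl}$ are intervals. Integrating over them yields $|\phi_j-w|\le g_{jj}+\frac12\le C/k$. By monotonicity, $|\partial W/\partial w_j|\le Ck$ whenever all centers lie in $[w,w+1]$.

Let $X$ now be any set that is empty or full on each side of the window. It differs only inside the window from the empty set, the whole chain, or a half-line ending at $b$. Hence $W(w+\mathbf 1_X)-W(w)\le\mu$.

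Take $X$ to be the set where $s$ is maximal. Supermodularity, applied to $w+s$ and the constant $w+\max s-1$, gives

$$
W(w+s)-W(w+s-\mathbf 1_X)\le W(w+\mathbf 1_X)-W(w)\le\mu .
$$

Repeating this step $\max s-\min s$ times proves (S9). $\square$

### B. Pinned segments

A *pinned segment* consists of $n$ consecutive sites with $|\alpha_j|\le\frac1{16}$ and $\lambda_j\ge20$. Suppose that the window contains one, that $\mu\le\frac18$ and that $T\le1$. In this subsection the disorder and $w\in[0,1]$ are fixed. "Prob" refers to the field in the space-time strip above the segment.

**Steep edges.** We use a form of Gaussian domination [20]. Put integers $\zeta_e$ on finitely many edges of the strip. Then

$$
\big\langle e^{\sum_e\zeta_e\nabla_e\varphi/T}\big\rangle=e^{\sum_e\zeta_e^2/2T}\,Z[\zeta]/Z,
$$

where $Z[\zeta]$ has $\nabla_e\varphi$ replaced by $\nabla_e\varphi-\zeta_e$.

The time-like $\zeta_e$ insert unitary translations between the transfer operators. The space-like $\zeta_e$ modify the operator $\mathcal T_\tau$ of their own slice. Hölder's inequality for traces gives

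$$
Z[\zeta]\le\prod_\tau(\operatorname{Tr}\mathcal T_\tau^\beta)^{1/\beta}.
$$

An integer shift of $\varphi$ turns $\mathcal T_\tau$ into the original operator with centers $w+s$, where $\nabla s=-\zeta$. As $\beta\to\infty$, (S9) therefore gives $Z[\zeta]/Z\le e^{\mu\sum_e|\zeta_e|/T}$. Taking $\zeta_e=\pm1$, we find for any finite set $\mathcal F$ of edges

$$
\mathrm{Prob}\big(|\nabla_e\varphi|\ge y\text{ on }\mathcal F\big)\le\big(2e^{-(y-5/8)/T}\big)^{|\mathcal F|}.\tag{S10}
$$

**Vertices outside the wells.** Given all other variables, the weight of $\varphi_{j\tau}$ is $e^{\lambda_j\cos2\pi(\varphi-\alpha_j)/T}$ times a Gaussian of inverse variance between $3/T$ and $5/T$. Bound the normalization from below by the interval of width $a\le\frac1{16}$ around the well nearest to the Gaussian's center. This gives

$$
\mathrm{Prob}\big(\|\varphi_{j\tau}-\alpha_j\|>a\,\big|\,\text{rest}\big)\le\frac Ca\,e^{-[\lambda_j(\cos\pi a-\cos2\pi a)-1]/T}.\tag{S11}
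$$

For $a=\frac1{16}$ and $\lambda_j\ge20$, the right side is at most $Ce^{-1/8T}$.

Call a vertex *good* if $\|\varphi_{j\tau}-\alpha_j\|\le\frac1{16}$ and all its edges in the strip have $|\nabla_e\varphi|<\frac34$. Otherwise call it *bad*. Adjacent good vertices lie within $\frac18$ of the same integer, which we call their label.

If all vertices of a set $\mathcal F$ are bad, then either half of them are outside the wells, or they touch at least $|\mathcal F|/4$ steep edges. By (S10), (S11) and a union bound,

$$
\mathrm{Prob}(\mathcal F\text{ all bad})\le\varepsilon^{|\mathcal F|},\qquad\varepsilon=Ce^{-1/32T}.\tag{S12}
$$

**Persistence of the label.** Let $B_\tau$ be the $n\times n$ square of the strip starting at time $\tau$. Let $M_\tau$ be the maximum, over nearest-neighbor paths crossing $B_\tau$ in the time direction, of the minimum of $\varphi$ on the path. This function is increasing and $1$-Lipschitz in each variable. If $B_\tau$ has good crossings in both directions, $M_\tau$ is within $\frac18$ of their common label.

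By planar duality, a rectangle without a good crossing has a bad crossing in the other direction, with diagonal steps allowed. Count such paths using (S12). For any $\tau\le\tau_0$, the variables $M_0$ and $M_\tau$ then lie within $\frac18$ of the same integer, except with probability $C(\tau_0+n)(8\varepsilon)^n$.

Let $\psi_N$ be the ramp rising from $0$ to $1$ on $[N+\frac14,N+\frac34]$, and let $x_N=\langle\psi_N(M_0)\rangle$. Then

$$
x_N(1-x_N)-C(\tau_0+n)(8\varepsilon)^n\le\langle\psi_N(M_0);\psi_N(M_\tau)\rangle\le4\sum_{X\in B_0,\,X'\in B_\tau}\langle\varphi_X;\varphi_{X'}\rangle .
$$

Average over $1\le\tau\le\tau_0$, and use $\sum_{i,j}G_{ij}\le n\sum_jG_{jj}$ on the segment. We obtain

$$
x_N(1-x_N)\le C(\tau_0+n)(8\varepsilon)^n+\frac{4n^3T}{\tau_0}\sum_{j\in\text{segment}}G_{jj}.\tag{S13}
$$

Let $q$ be the probability that a site has $|\alpha_j|\le\frac1{16}$ and $20\le\lambda_j\le20+\sigma$. It satisfies $ce^{-200/\sigma^2}\le q\le\frac18$. From now on we assume

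$$
8\varepsilon\le q^{11},
$$

which holds for $K<c_0\min(1,\sigma^2)$ if $c_0$ is small enough.

### C. Convergence to the fixed point

Fix a large integer $R$. By (S11), there is $\lambda_R\ge20$ with the following property. If $\lambda_j\ge\lambda_R$ on $2R+1$ consecutive sites, then all vertices of a square box of radius $R$ above them satisfy $\|\varphi_{j\tau}-\alpha_j\|\le e^{-R}$, except with probability $e^{-R}$.

Take a window of $\lceil k^{-1/4}\rceil$ sites containing a given site $j_0$, and set $n=\lfloor\ln(1/k)/(5\ln(1/q))\rfloor$. As $k\to0$, the following hold with disorder probability tending to one.

1. The window contains a pinned segment of length $n$ whose central $2R+1$ sites have $\lambda_j\ge\lambda_R$. Indeed, each of about $k^{-1/4}/n$ disjoint blocks qualifies with probability at least $c(R)k^{1/5}$.
2. $\mu\le\frac18$, by Lemma 1.
3. $\sum_{j\in\text{window}}G_{jj}\le k^{-3/2}$ at $w=0,\frac12,1$, because the mean of this sum is $O(k^{-5/4})$.

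Fix such a disorder and take $\tau_0=\lceil k^{-2}\rceil$. Both terms in (S13) tend to zero, uniformly in $N$. For each of the three values of $w$, $M_0$ is therefore within $\frac18$ of a single integer $N(w)$ with probability $1-o(1)$.

Monotonicity gives $N(0)\le N(\frac12)\le N(1)=N(0)+1$. One of the two half-periods $[w,w+\frac12]$ thus has the same integer $N$ at both ends. We show that the central site $j_*$ of the segment hardly moves during this half-period, using an exchange argument of the type introduced in Ref. [21].

Let $\varphi$ and $\varphi'$ be independent fields with centers $w$ and $w+\frac12$, in the same disorder. Vertices that are bad for at least one of them obey (S12) with $2\varepsilon$ in place of $\varepsilon$. Consider the box of radius $R$ at the center of $B_0$.

Apply the crossing estimate to overlapping rectangles of dyadic sizes between $R$ and $n$. Except with probability $Ce^{-cR}$, the box then contains a circuit around its center that is good for both fields and is joined by good vertices to a crossing of $B_0$. Its label in both fields is $N$, up to a further probability $o(1)$. By (S10), all gradients in the box are at most $R$, except with probability $Ce^{-cR}$.

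Consequently, with probability $1-Ce^{-cR}-o(1)$, both fields are within $5R^2$ of $N$ on the box, and the event

$$
\mathcal E:\quad|\varphi'-\varphi|\le10R^2\text{ on the box},\qquad|\varphi'-\varphi|\le2e^{-R}\text{ on a circuit around its center}
$$

occurs.

On $\mathcal E$, select the first such circuit in a fixed enumeration and exchange $\varphi$ and $\varphi'$ strictly inside it. This leaves $|\varphi'-\varphi|$ unchanged, so it is an involution of $\mathcal E$ that preserves Lebesgue measure. Only the mass terms and the edges leading to the circuit change the total action. An edge $XX'$ changes it by $(\varphi'_X-\varphi_X)(\varphi'_{X'}-\varphi_{X'})/T$. The total change is at most $CR^4(e^{-R}+k^2)$.

The distribution functions $\Phi$ and $\Phi'$ of the two fields at the center therefore differ by at most $Ce^{-cR}+o(1)$. Stochastic ordering also gives $0\le\Phi(x)-\Phi'(x)\le\Phi(x)-\Phi(x-1)$. Use the first bound for $|x-N|\le5R^2+1$ and the second elsewhere. Then

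$$
\phi_{j_*}(w+\tfrac12)-\phi_{j_*}(w)=\int(\Phi-\Phi')\,dx\le CR^2e^{-cR}+o(1).
$$

Hence $d_{j_*}(1-d_{j_*})$ obeys the same bound. Summing (S7) over the bonds of the window gives $\overline{\max_j|d_j-d_{j_0}|}\le Ck^{-1/4}k^{1/3}\to0$. All estimates are uniform in $j_0$, so

$$
\limsup_{k\to0}\eta_k\le CR^2e^{-cR}.
$$

Letting $R\to\infty$ proves Result 3. $\square$

### D. The exponent $\theta$

Now take a window of $n=\lfloor c_2/k\rfloor$ sites, with $c_2=c_2(\sigma)$ small. With probability $q^n$, all its sites satisfy the condition defining $q$.

Conditioning on this event amounts to resampling the disorder in the window. With probability tending to one, the resampling has $\sum_j|\delta\xi_j|\le Cn$. By Lemma 1(ii), $\mu\le\frac18$ still holds with conditional probability at least $\frac12$. Equation (S13) therefore holds for all $w\in[0,1]$ on an event $\mathcal R$ of probability at least $q^n/2$.

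Let $\mathcal C$ be the set of $w\in[0,1]$ for which some $x_N(w)$ lies in $[\frac14,\frac34]$. Taking $\tau_0=\lceil q^{-5n}\rceil$ in (S13) gives, on $\mathcal R$,

$$
\sum_{j\in\text{window}}G_{jj}(w)\ge c\,\tau_0/n^3\qquad(w\in\mathcal C).\tag{S14}
$$

The function $x_0(w)$ rises continuously from $0$ to $1$ on the real line, and $x_N(w+1)=x_{N-1}(w)$. Hence $\int_{\mathcal C}\sum_Nx_N'\,dw\ge\frac12$. The ramps $\psi_N$ do not overlap, so the Lipschitz form of FKG gives $\sum_Nx_N'\le2n\sum_{i\in\text{window}}\phi_i'$. Therefore

$$
\overline{\mathbf 1_{\mathcal R}\int_{\mathcal C}dw\sum_{i\in\text{window}}\sum_lk^2G_{il}}\ \ge\ \frac{q^n}{8n}.\tag{S15}
$$

Terms with $|l-i|>k^{-3}$ contribute at most $Cne^{-c/k^2}$ and can be dropped.

Insert (S14) under the integral in (S15), and use $G_{jj}G_{il}\le G_{jj}^2+G_{ii}^2+G_{ll}^2$. The mean $\overline{G_{yy}^2}$ does not depend on $w$. Its sum over the sites within $k^{-3}$ of the window is thus at least $k^Cq^n\tau_0\ge k^Cq^{-4n}$. Averaging over the position of the window, we find

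$$
\frac1L\sum_y\overline{G_{yy}^2}\ge e^{c/k}.\tag{S16}
$$

Every term of $p_k(0)$ is nonnegative, and $Q_0(y,y,y,y)=\overline{G_{yy}^2}$. Equations (S5) and (S16) give the second bound in (8), after decreasing $c$.

For the first bound, apply Hölder's inequality as in Sec. III B, with a force $\pm k^2$ at the single vertex $(y,0)$. A static force of this size changes $\phi_y$ by at most one. Hence

$$
\big\langle e^{\pm k^2(\varphi_{y0}-\phi_y)/T}\big\rangle\le e^{k^2/T}.
$$

For $k^2\le T$ this implies $0\le\langle\varphi_{y0};\varphi_{y\tau}\rangle\le V$ for all $\tau$, with $V=4T/k^2$.

These covariances sum to $\chi=TG_{yy}$. If $\chi\ge4V$, at least half of the sum comes from $|\tau|\ge\chi/8V$. In all cases, therefore,

$$
\sum_\tau\tau^2\langle\varphi_{y0};\varphi_{y\tau}\rangle\ge\frac{\chi^3-64V^3}{128V^2}.
$$

Averaging over the disorder and over $y$, Jensen's inequality and (S16) show that the diagonal terms of (3) exceed $e^{c/k}$. The other terms are nonnegative. This proves Result 4. $\square$
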